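\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\newcounter{num}
\newcommand{\stm}[2]{\smallskip\refstepcounter{num}\label{#2}\textbf{#1 \arabic{num}:}}
\newcommand{\eop}{{\hfill$\Box$}\smallskip}

\begin{document}

\title{A Short Proof of the Yekhanin--Dumer Bound\\ for Long Nonbinary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $A(q,n,d)$ for the largest number of words in a $q$-ary code with
length $n$ and distance at least $d$. Yekhanin and Dumer showed that, for
fixed $q$ and $d$, the redundancy $n-\log_q A(q,n,d)$ can be made as small as
\[
\bigl((d-3)+1/(d-2)+o(1)\bigr)\log_q n .
\]
Their argument uses B\'ezout's theorem to place the locators of certain BCH
codewords on affine lines. We give a short self-contained proof that needs
neither algebraic geometry nor the affine-line theorem. It rests on one
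determinant. The underlying codes are extended cyclic, and the bound holds
for every length with a constant additive error.
\end{abstract}

\section{Introduction}

Fix integers $q\geq2$ and $d\geq3$, and write $A(q,n,d)$ for the largest
number of words in a $q$-ary code with length $n$ and distance at least $d$.
The redundancy of the best such codes grows logarithmically in $n$, at a rate
measured by the \textit{redundancy coefficient}
\[
c(q,d)=\liminf_{n\rightarrow\infty}\frac{n-\log_{q}A(q,n,d)}{\log_{q}n}.
\]
The Hamming and Varshamov bounds give
\[
\lfloor (d-1)/2\rfloor\leq c(q,d)\leq d-2 .
\]
Over a field of size $q$, BCH codes have coefficient
$\lceil (d-2)(q-1)/q\rceil$, which is again $d-2$ once $q\geq d-1$. Yekhanin
and Dumer~\cite{YD} went below $d-2$ for every alphabet and every $d\geq4$.
The purpose of this note is to give a simpler proof of their theorem.

\stm{Theorem}{Main} Let $q\geq2$ and $d\geq3$. Then
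\begin{equation}
c(q,d)\leq\gamma,\qquad\mbox{where }\gamma=(d-3)+\frac{1}{d-2}.
\label{bound}
\end{equation}
More precisely, $n-\log_q A(q,n,d)\leq\gamma\log_q n+O_{q,d}(1)$ for all $n$.
\smallskip

As in~\cite{YD}, we add a norm check to a BCH code of designed distance
$d-1$. Two things are done differently.

First, we use the norm of the locator field itself, taken down to a large
subfield. This check removes all words of weight $d-1$ as soon as the subfield
contains their suitably normalized locators. So we do not need to know which
values these locators take, but only that there are finitely many of them.
The affine-line theorem, the prime extension degree, the count of conjugate
points, and the embedding into a second field all drop out.

Second, we obtain this finiteness from linear algebra. An explicit determinant
assigns linearly independent polynomials of bounded degree to the solutions
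in question. This replaces the dimension theory of varieties, the Jacobian
criterion, and B\'ezout's theorem.

Section~II surveys earlier results and recalls how to change the alphabet.
Section~III defines the codes and derives Theorem~\ref{Main} from the
finiteness statement, whose proof takes up Section~IV. Section~V is a
supplement and is not used for Theorem~\ref{Main}. It shows that the same
determinant also recovers the particular codes of~\cite{YD}, under their
original hypotheses. Section~VI concludes.

\section{Previous work}

Before~\cite{YD}, improvements on the BCH coefficient were confined to
$d\leq6$. Caps in projective spaces give $c(q,4)\leq3/2$, and
Dumer~\cite{Dumer} proved $c(q,5)\leq7/3$ and $c(q,6)\leq3$. Section~II
of~\cite{YD} lists further results for these distances. For $d=4$, the
extended cyclic code of Section~III is a known one; see, e.g.,~\cite{SDC}.

The closest work to ours is~\cite{YD} itself, which generalizes a
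construction from~\cite{Dumer}. There the locator field is $F_{q^m}$ with $m$
prime. The Jacobian criterion and B\'ezout's theorem bound the number of
normalized locator sets. Comparing this bound with the size of a Frobenius
orbit puts each such set inside $F_q$. The locators are then mapped linearly
into another field, where a norm is taken. The choice of checks, the affine
normalization, and the expansion of the norm along a line used below all come
from that paper.

Recently Yekhanin~\cite{Y26} proved the stronger bound $c(q,d)\leq d-3$ for
$d\geq4$, using nonlinear codes. His proof keeps the B\'ezout bound and the
affine-line theorem. It replaces the norm check by a Behrend construction over
a number field, and selects primes by Chebotarev's theorem. We borrow the term
\textit{shape} from~\cite{Y26}, but do not reprove the bound $d-3$.

The determinant in Section~IV is the B\'ezoutian of a system of power sums.
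It is classical that a B\'ezoutian vanishes at a pair of distinct solutions
and reduces to the Jacobian on the diagonal; see~\cite{BMP} for background.
Counting points through linearly independent polynomials is a standard device
in combinatorics~\cite{BF}. For other elementary bounds on the number of
nonsingular solutions of a system, see~\cite{Wooley,BSVX}.

Finally, we need a way to pass from prime alphabets to arbitrary ones. The
following is the linear case of Gevorkyan's averaging argument
\cite[Lemma~2]{YD}; it is used in the same form in~\cite{Y26}.

\stm{Lemma}{Alphabet} Let $p\geq q$ be a prime, and let $H$ be an $r\times n$
matrix over $F_p$ whose kernel has no nonzero vector of weight below $d$. Then
$A(q,n,d)\geq q^n/p^r$.

\textbf{Proof:} Sort the words $u\in\{0,\ldots,q-1\}^n\subseteq F_p^n$ into
at most $p^r$ classes according to $Hu$. Two words of one class differ by a
vector of the kernel, so each class has distance at least $d$. Take the
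largest class. \eop

\section{Code Construction}

Put $t=d-3$. From now on, except in the proof of Theorem~\ref{Main}, $q$ is a
prime power with $\mathrm{char}\,F_q>t$. We use the convention $0^0=1$.

A \textit{shape} is a sequence $(y_1,\ldots,y_t,y_{t+1},y_{t+2})$ of distinct
elements of the algebraic closure $\overline{F}_q$, with $y_{t+1}=0$ and
$y_{t+2}=1$, such that
\begin{equation}
\sum_{i=1}^{t+2}\xi_i y_i^{j}=0,\qquad j=0,\ldots,t,
\label{shape}
\end{equation}
for some nonzero $\xi_1,\ldots,\xi_{t+2}\in F_q$. The construction depends on
a single fact, to be proved in Section~IV.

\stm{Theorem}{Finite} For given $q$ and $t$, there are only finitely many
shapes.
\smallskip

Consequently, one finite field $F_{q^e}$ contains all the entries of all
shapes. Let $s$ be any positive multiple of $e$, and put
\[
Q=q^s,\qquad m=(t+1)s .
\]
Then $F_{q^m}=F_{Q^{t+1}}$, and the norm
\begin{equation}
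N(x)=x\cdot x^{Q}\cdots x^{Q^{t}}
\label{norm}
\end{equation}
maps this field into $F_Q$. Let $C$ consist of the vectors $(c_x)$ over $F_q$,
indexed by the locators $x\in F_{q^m}$, that satisfy
\begin{equation}
\sum_x c_x x^j=0\quad(j=0,\ldots,t),\qquad \sum_x c_x N(x)=0 .
\label{checks}
\end{equation}
Every check is a power of $x$, so $C$ is an extended cyclic code.

\stm{Theorem}{Code} The code $C$ has length $q^m$, redundancy at most
$\gamma m+1$, and distance at least $d$.

\textbf{Proof:} Over $F_q$, the check with $j=0$ is one equation, each of the
next $t$ checks amounts to $m$ equations, and the norm check amounts to $s$
equations. The total is $1+tm+s=\gamma m+1$.

Suppose that a codeword has weight $w$ with $1\leq w\leq d-1=t+2$. Let
$\xi_1,\ldots,\xi_w$ be its nonzero symbols and $x_1,\ldots,x_w$ their
locators. By~(\ref{checks}),
\begin{equation}
\sum_{i=1}^{w}\xi_i f(x_i)=0
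\label{poly}
\end{equation}
for every polynomial $f$ over $F_{q^m}$ of degree at most $t$. But
(\ref{poly}) is false for $f(X)=\prod_{i\geq2}(X-x_i)$, which has degree
$w-1$. Hence $w=t+2$.

Write $x_i=a+by_i$, where $a=x_{t+1}$ and $b=x_{t+2}-x_{t+1}\neq0$. Taking
$f(X)=((X-a)/b)^j$ in~(\ref{poly}) gives~(\ref{shape}), so
$(y_1,\ldots,y_{t+2})$ is a shape. By the choice of $Q$, we have $y_i^Q=y_i$
for all $i$. Therefore $N(x_i)=G(y_i)$, where
\begin{equation}
G(Y)=\prod_{k=0}^{t}\bigl(a^{Q^k}+b^{Q^k}Y\bigr)
\label{G}
\end{equation}
has degree exactly $t+1$. The norm check now reads $\sum_i\xi_iG(y_i)=0$.
Since $1,Y,\ldots,Y^t$ and $G$ span the polynomials of degree at most $t+1$,
we get $\sum_i\xi_if(y_i)=0$ for each such polynomial $f$. This is false for
$f(Y)=\prod_{i\geq2}(Y-y_i)$, a contradiction. \eop

\textbf{Proof of Theorem~\ref{Main}:} Let $q\geq2$ be any integer. Fix a prime
$p\geq\max(q,d)$ and carry out the construction over $F_p$. Given $n$, use the
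least admissible $s$ for which $p^m\geq n$. Then $m\leq\log_pn+(d-2)e$. Apply
Lemma~\ref{Alphabet} to any $n$ columns of the parity check matrix of $C$,
which has $\gamma m+1$ rows. We obtain
\begin{align*}
n-\log_qA(q,n,d)&\leq(\gamma m+1)\log_qp\\
&\leq\gamma\log_qn+O_{q,d}(1),
\end{align*}
because $p$ and $e$ do not depend on $n$. \eop

\section{Finiteness of shapes}

\stm{Lemma}{Count} Let $t\geq1$, and let $E$ be a field in which $t!\neq0$.
Take nonzero $\xi_1,\ldots,\xi_t\in E$ and any $b_1,\ldots,b_t\in E$. Let $S$
be the set of points $y\in E^t$ that have distinct coordinates and satisfy
\begin{equation}
\xi_1y_1^j+\cdots+\xi_ty_t^j=b_j,\qquad j=1,\ldots,t .
\label{system}
\end{equation}
Then $|S|\leq t^t$.

\textbf{Proof:} Consider the polynomials
\[
h_j(u,v)=\frac{u^j-v^j}{u-v}=u^{j-1}+u^{j-2}v+\cdots+v^{j-1},
\]
and for $x,y\in E^t$ put
\begin{equation}
D(x,y)=\det\bigl(h_j(x_i,y_i)\bigr)_{i,j=1}^{t}.
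\label{D}
\end{equation}
If $x$ and $y$ are different points of $S$, subtracting their
equations~(\ref{system}) gives
\[
\sum_{i=1}^t\xi_i(x_i-y_i)\,h_j(x_i,y_i)=0,\qquad j=1,\ldots,t .
\]
This is a nontrivial relation among the rows in~(\ref{D}), so $D(x,y)=0$. On
the other hand, $h_j(v,v)=jv^{j-1}$, so for $y\in S$ the Vandermonde formula
gives
\[
D(y,y)=t!\prod_{i<k}(y_k-y_i)\neq0 .
\]
Thus the polynomials $D(X,y)\in E[X_1,\ldots,X_t]$, $y\in S$, are linearly
independent: evaluating a linear relation at $X=x\in S$ shows that the
coefficient of $D(X,x)$ is zero. The variable $X_i$ occurs only in row $i$,
and there with degree below $t$. So all these polynomials lie in a space of
dimension $t^t$. \eop

\textbf{Proof of Theorem~\ref{Finite}:} For $t=0$ the only shape is $(0,1)$.
For $t\geq1$, the first $t$ entries of a shape solve~(\ref{system}) over
$E=\overline{F}_q$ with $b_j=-\xi_{t+2}$. There are finitely many choices of
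$\xi_1,\ldots,\xi_{t+2}\in F_q$, and Lemma~\ref{Count} allows at most $t^t$
shapes for each. \eop

Theorem~\ref{Main} is now fully proved.

\section{Prime extension degrees}

Theorem~5 of~\cite{YD} also provides a code of length $q^m$ for each prime
$m>t!$. To recover exactly this range of $m$, we bound the span of the
polynomials $D(X,y)$ more carefully. The two facts about symmetric polynomials
that we need are classical (the second is due to Artin~\cite{Artin}), and we
include their proofs.

\stm{Lemma}{Sharp} In Lemma~\ref{Count}, one has $|S|\leq t!$.

\textbf{Proof:} Below, $\alpha,\beta,\nu$ are vectors of $t$ nonnegative
integers. If $\nu$ is a permutation of $(0,\ldots,t-1)$, let
$\varepsilon(\nu)$ be its sign; otherwise let $\varepsilon(\nu)=0$. Expanding
(\ref{D}) gives
\[
D(X,y)=\sum_{\alpha,\beta}\varepsilon(\alpha+\beta)X^{\alpha}y^{\beta}.
\]
So every $D(X,y)$ lies in the image of the linear map $T$ defined on
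$R=E[Z_1,\ldots,Z_t]$ by
\[
T(Z^\beta)=\sum_\alpha\varepsilon(\alpha+\beta)X^\alpha .
\]
Let $I\subset R$ be the ideal generated by the elementary symmetric
polynomials $\sigma_1,\ldots,\sigma_t$. It suffices to show that $T(I)=0$ and
$\dim R/I\leq t!$.

For the first claim, work over the integers. Let $P_\nu$ be the quotient of
$\det(Z_i^{\nu_j})$ by the Vandermonde determinant $\det(Z_i^{j-1})$. It is
zero if $\nu$ has a repeated entry, and otherwise is a homogeneous polynomial
of degree $\sum_j\nu_j-\binom t2$. Hence its constant term is
$\varepsilon(\nu)$. Since $\sigma_k$ is symmetric,
\[
\sigma_kP_\nu=\sum_{\eta}P_{\nu+\eta},
\]
where $\eta$ runs over the $0/1$ vectors of weight $k$. Comparing constant
terms gives $\sum_\eta\varepsilon(\nu+\eta)=0$. With $\nu=\alpha+\beta$, this
says that $T(\sigma_kZ^\beta)=0$.

For the second claim, note that $\prod_{k=1}^t(U-Z_k)=U^t$ in $(R/I)[U]$. So
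$\prod_{k\leq i}(U-Z_k)$ is the quotient of $U^t$ by the monic polynomial
$\prod_{k>i}(U-Z_k)$. Thus $Z_i$ is a root of a monic polynomial of degree $i$
whose coefficients are polynomials in $Z_{i+1},\ldots,Z_t$. Using these
relations for $i=1,\ldots,t$ in turn, we see that $R/I$ is spanned by the $t!$
monomials $Z^\beta$ with $\beta_i<i$ for all $i$. \eop

\stm{Theorem}{Prime} Let $m>t!$ be a prime, and put $s=\lceil m/(t+1)\rceil$
and $Q=q^s$. Let $x\mapsto\hat x$ be any $F_q$-linear injection of $F_{q^m}$
into $F_{Q^{t+1}}$. Then the checks~(\ref{checks}), with $N(\hat x)$ in place
of $N(x)$, define a code of length $q^m$, redundancy at most $tm+s+1$, and
distance at least $d$.

\textbf{Proof:} The redundancy is counted as in Theorem~\ref{Code}. As shown
there, a nonzero word of weight below $d$ has locators $x_i=a+by_i$, where
$b\neq0$ and $(y_i)$ is a shape with entries in $F_{q^m}$. Raising all entries
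to the power $q$ preserves~(\ref{shape}). The orbit of $(y_i)$ under this map
has size $1$ or $m$, and by Lemma~\ref{Sharp} (or trivially, if $t=0$) its
size is at most $t!$. Hence all $y_i$ lie in $F_q$; this is the affine-line
theorem of~\cite{YD}. Now $\hat x_i=\hat a+\hat by_i$ with $\hat b\neq0$. The
proof ends as in Theorem~\ref{Code}, with $\hat a,\hat b$ in place of $a,b$
in~(\ref{G}). \eop

\section{Conclusion}

The bound~(\ref{bound}) follows from two elementary facts: a determinant shows
that there are finitely many shapes, and the norm down to a subfield
containing them supplies the missing BCH check. The resulting extended cyclic
codes may be very long. By Lemma~\ref{Sharp}, a Frobenius orbit of shapes has
at most $t!$ members, so one can take $e=\mathrm{lcm}(1,\ldots,t!)$. This
affects only the additive constant in Theorem~\ref{Main}.

It would be interesting to find an equally short proof of the bound $d-3$
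of~\cite{Y26}.

\end{document}
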